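\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\big)}
\newcommand{\leg}[2]{\big(\frac{#1}{#2}\big)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Congruences between quadratic twists of elliptic curves:\\ a short proof of Frengley's classification}
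\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frengley determined the pairs $(N,r)$ for which infinitely many $j$-invariants belong to an elliptic curve $E/\bbQ$ that is $N$-congruent, with power $r$, to a non-isogenous quadratic twist. We give a short proof of this theorem. It uses no classification of Galois images, no equations for modular curves, and no computer algebra. We obtain the genera of the relevant modular curves by counting matrices, and we show that four of the curves have positive rank by counting CM points.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$ be an integer and write $G_\bbQ=\Gal(\bar\bbQ/\bbQ)$. An \emph{$(N,r)$-congruence} between elliptic curves $E/\bbQ$ and $E'/\bbQ$ is a $G_\bbQ$-equivariant isomorphism $E[N]\to E'[N]$ which pulls back the Weil pairing of $E'$ to the $r$-th power of that of $E$. Since such an isomorphism can be rescaled, only the square class of $r\in(\bbZ/N\bbZ)^\times$ matters.

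Halberstadt \cite{H} constructed congruences between $E$ and a quadratic twist from points on the modular curves attached to normalisers of Cartan subgroups. Cremona and Freitas \cite{CF} proved that for primes $N\geq 7$ all congruences with a quadratic twist arise in this way. Arbitrary $N$ was treated by Frengley \cite{F22}, whose terminology we keep.

\begin{defn}
An elliptic curve $E/\bbQ$ \emph{admits a nontrivial quadratic twist-type $(N,r)$-congruence} if it is $(N,r)$-congruent to a quadratic twist which is not isogenous to it over $\bbQ$.
\end{defn}

\begin{theorem}[{Frengley \cite[Theorem 1.2]{F22}}]\label{thm:main}
The elliptic curves over $\bbQ$ which admit a nontrivial quadratic twist-type $(N,r)$-congruence have infinitely many $j$-invariants exactly when $(N,r)$, with $r$ taken modulo squares, belongs to
\[
\cS=\left\{
\begin{aligned}
&(2,1), (3,1), (3,2), (4,1), (4,3), (5,1), (5,2), (6,1), (6,5), (7,1), (7,3),\\
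&(8,1), (8,3), (8,5), (8,7), (9,1), (10,1), (10,3), (11,1), (12,7), (12,11),\\
&(14,1), (14,3), (16,3), (18,1), (20,3), (22,1), (24,19), (28,3), (28,11), (36,19)
\end{aligned}
\right\}.
\]
\end{theorem}

The proof in \cite{F22} handles powers of $2$ by a machine search through the $1208$ possible $2$-adic images found by Rouse and Zureick-Brown \cite{RZB}. For odd prime powers it quotes the determination of the rational points on split Cartan curves. It then combines two primes at a time, computes the genera of the resulting double covers by machine, and derives equations in genus $0$ and $1$. That approach yields more than Theorem \ref{thm:main}, including explicit families and sporadic examples, which we do not recover.

Our proof treats all primes at once. A congruence with a twist is a matrix $g\in\GL_2(\bbZ/N\bbZ)$ which Galois conjugates to $\pm g$. There are only two kinds of such matrices, and for each kind the genus of the associated modular curve comes from an elementary count. The curves of genus $1$ can then be settled without equations. Those of level $8$, $9$, $10$ or $12$ have rank $0$ because of their conductors, and the four others that we need have too many CM points to have rank $0$.

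Besides standard facts on elliptic and modular curves, we use Faltings' Theorem, Hilbert's Irreducibility Theorem, and a general bound for the conductor of a modular curve of genus $1$. We consult a published table once, to see that the thirteen isogeny classes of conductor dividing $64$, $81$, $100$ or $144$ have rank $0$. No result of \cite{F22} is assumed.

The closest earlier work, after \cite{F22}, is Frengley's paper on Humbert surfaces \cite{F24}. It attaches modular curves $X_g$ and $X_g^+$ to a matrix $g$, gives their moduli interpretation, and computes many of their genera, including those for extended Cartan subgroups. We adopt this point of view and do not claim the genus formula of Proposition \ref{prop:cartan} as new, although we prove it. What we add is the deduction of the whole of Theorem \ref{thm:main} from such counts, and the rank argument of Proposition \ref{prop:rank}. Other borrowed ideas are credited where they are used.

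Section \ref{sec:curves} translates the problem to modular curves and Section \ref{sec:classes} classifies the matrices $g$. We compute genera in Section \ref{sec:genera}. In Section \ref{sec:points} we study the curves of genus at most $1$ and deduce Theorem \ref{thm:main}.

\section{Quadratic Twist-Type Congruences and Modular Curves}\label{sec:curves}

Twisting does not change the Galois module $E[2]$. For odd $N$ the cases $N$ and $2N$ of Theorem \ref{thm:main} are therefore equivalent, as the list $\cS$ also reflects. We assume from now on that
\[
N=2M,\qquad M\geq 3.
\]
The cases $N=2,4$ will follow by restriction from $N=8$. We write $\omega(M)$ for the number of primes dividing $M$, and put
\[
S=\mat{0}{-1}{1}{0},\qquad R=\mat{0}{-1}{1}{-1},\qquad T=\mat1101 .
\]

\subsection{Modular Curves}
We recall the following from \cite[IV.3 and VI.5]{DR}; see also \cite[Section 2.3]{RSZB}. A subgroup $G\subset\GL_2(\bbZ/N\bbZ)$ containing $-I$ defines a smooth projective curve $X(G)$, which is irreducible over $\bbQ$. It is geometrically irreducible if $\det G=(\bbZ/N\bbZ)^\times$. If $G$ is the inverse image of a subgroup modulo $L$, we say that $X(G)$ has \emph{level dividing $L$}, and it then has good reduction at the primes not dividing $L$.

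The monodromy of the $j$-map is the action of $\SL_2(\bbZ)$ on the cosets of $G$. The points above $1728$, $0$ and $\infty$ correspond to the orbits of $S$, $R$ and $T$. An element of $G_\bbQ$ which raises $\zeta_N$ to the power $u$ permutes the cusps through the action of $\mat u001$.

\subsection{Balanced Classes}
Call a conjugacy class $\Omega\subset\GL_2(\bbZ/N\bbZ)$ \emph{balanced} if $-\Omega=\Omega$. Choose $g\in\Omega$, and let $H$ and $H^+$ be the stabilisers under conjugation of $g$ and of $\{\pm g\}$. We obtain a double cover
\[
X_\Omega=X(H)\longrightarrow X_\Omega^+=X(H^+).
\]
The two coset spaces are $\Omega$ and $\Omega/\{\pm1\}$. So the non-cuspidal geometric points of these curves are the isomorphism classes of pairs $(E,\lambda)$ and $(E,\{\pm\lambda\})$ respectively, where $\lambda\in\Aut(E[N])$ has its matrix in $\Omega$. Galois acts on the pairs in the natural way.

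The next lemma is a form of \cite[Lemma 3.1]{F22}, whose idea goes back to \cite{H} and \cite{CF}.

\begin{lemma}\label{lem:moduli}
Let $E/\bbQ$ be an elliptic curve without CM. Then $E$ admits a nontrivial quadratic twist-type $(N,r)$-congruence if and only if, for some balanced class $\Omega$ of determinant $r$, there is a point of $X_\Omega^+(\bbQ)$ above $j(E)$ which does not lift to $X_\Omega(\bbQ)$.
\end{lemma}

\begin{proof}
Let $\chi\neq1$ be a quadratic character of $G_\bbQ$. Let $\theta\colon E\to E^\chi$ be a $\bar\bbQ$-isomorphism to the corresponding twist, so that ${}^\sigma\theta=\chi(\sigma)\theta$. Every isogeny $E\to E^\chi$ is a nonzero integer multiple of $\theta$, so none is defined over $\bbQ$.

A group isomorphism $E[N]\to E^\chi[N]$ has the form $\theta\lambda$ with $\lambda\in\Aut(E[N])$, and it raises the Weil pairing to the power $\det\lambda$. It is equivariant if and only if
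\[
\sigma\lambda\sigma^{-1}=\chi(\sigma)\lambda\qquad\text{for all }\sigma\in G_\bbQ,
\]
and in that case the class of $\lambda$ is balanced. Since $\Aut(E)=\{\pm1\}$ commutes with $\lambda$, this condition holds for some $\chi\neq1$ exactly when the point $(E,\{\pm\lambda\})$ is rational and the point $(E,\lambda)$ is not.
\end{proof}

\section{Balanced Classes of Cartan and Borel Type}\label{sec:classes}

We say that a balanced class is of \emph{Cartan type} if its elements are congruent to $I$ modulo $2$. It is of \emph{Borel type} if they are not and $4\mid N$.

These two types suffice. If $4\nmid N$, then replacing the mod $2$ component of $g$ by $I$ keeps the class balanced, preserves $\det g$, and can only enlarge $H^+$. So $X_\Omega^+$ covers the curve of a class of Cartan type with the same determinant.

We use the following fact repeatedly. A $2\times2$ matrix over $\bbZ/L\bbZ$ which is non-scalar modulo every prime $p\mid L$ has a cyclic vector. It is therefore conjugate to the companion matrix of its characteristic polynomial, and the matrices commuting with it are the polynomials in it.

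\subsection{Cartan Type}
Let $n\in\bbZ$ be such that $D=1-4n$ is coprime to $M$. Put
\[
f(x)=x^2-x+n,\qquad \epsilon_p=\leg Dp\in\{\pm1\}\ \text{ for } p\mid M,\qquad
\psi(M)=M\prod_{p\mid M}\Big(1+\frac{\epsilon_p}{p}\Big),
\]
where $\leg{\cdot}{p}$ is the Kronecker symbol.

\begin{lemma}\label{lem:cartan}
The classes of Cartan type are the sets
\[
\Omega=\{2A-I : A\in \mathrm{M}_2(\bbZ/M\bbZ)\text{ has characteristic polynomial } f\}
\]
with $f$ as above. Such a class has determinant $-D$ and has $M\psi(M)$ elements. The curves $X_\Omega$ and $X_\Omega^+$ are geometrically irreducible and have level dividing $M$.
\end{lemma}

\begin{proof}
A matrix $g\equiv I\pmod 2$ equals $2A-I$ for a unique $A$ modulo $M$, and $-g$ corresponds to $I-A$. If $A$ is conjugate to $I-A$ then $\det A=1-\Tr A+\det A$, so $\Tr A=1$. Taking $n\equiv\det A$ gives $\det g=4n-1=-D$, so $D$ is coprime to $M$.

Conversely, $f$ is separable modulo each $p\mid M$. The matrices with characteristic polynomial $f$ are thus non-scalar modulo each $p$ and form one conjugacy class, which is stable under $A\mapsto I-A$.

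The centraliser of $A$ is the unit group of the \'etale algebra $(\bbZ/M\bbZ)[x]/(f)$. Its order is $M^2\prod(1-1/p)(1-\epsilon_p/p)$, while $\GL_2(\bbZ/M\bbZ)$ has order $M^4\prod(1-1/p)(1-1/p^2)$. This gives $|\Omega|$. Finally, the norm of this algebra is surjective on units, and $H$ and $H^+$ are defined by conditions modulo $M$.
\end{proof}

The \emph{signature} of $\Omega$ is $M$ followed by the signs $\epsilon_p$ in increasing order of $p$, as in $(14;-,+)$. Every choice of signs occurs. The signature determines the square class of the determinant $r=-D$ modulo $N$:
\begin{equation}\label{eq:r}
\leg{-r}{p}=\epsilon_p\ \text{ for odd } p\mid N,\qquad
r\equiv3 \bmod 4\ \text{ if } 4\mid N,\qquad
r\equiv 5+2\epsilon_2 \bmod 8\ \text{ if } 8\mid N.
\end{equation}

The following count will serve both for elliptic points and for CM points.

\begin{lemma}\label{lem:nu}
Let $\cO$ be the quadratic order of discriminant $\Delta$, and let $\nu(\Delta)$ be the number of elements of $\cO/M\cO$ with trace $1$ and norm $n$. Then $\nu(\Delta)=2^{\omega(M)}$ if $\leg\Delta p=\epsilon_p$ for all $p\mid M$, and $\nu(\Delta)=0$ otherwise.
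\end{lemma}

\begin{proof}
We may assume that $M$ is a power of $p$. As $f$ is separable modulo $p$, such elements of $\cO/p\cO$ correspond to isomorphisms $\bbF_p[x]/(f)\to\cO/p\cO$. There are two of these if $\leg\Delta p=\epsilon_p$ and none otherwise. Each lifts uniquely modulo $M$ by Hensel's lemma.
\end{proof}

\subsection{Borel Type}
Let $\Omega$ be of Borel type, with trace $t$ and determinant $r$. Write $N=2^km$ with $k\geq2$ and $m$ odd. Since $\Omega$ is balanced we have $2t=0$. Hence $g\in\Omega$ reduces to one of the three involutions in $\GL_2(\bbF_2)$. Modulo $m$, the matrix $A=(g+I)/2$ has trace $1$ and discriminant $-r$, so the Cartan description applies there. We define $\psi(m)$ using the signs $\epsilon_p=\leg{-r}p$, and put $\Psi=2^k\psi(m)$.

\begin{lemma}\label{lem:borel}
Suppose that $4\mid N$. Every $g\in\GL_2(\bbZ/N\bbZ)$ with $2\Tr g=0$ and $g\not\equiv I\pmod2$ lies in a balanced class $\Omega$. We have $|\Omega|=\frac34N\Psi$, and $X_\Omega^+$ is geometrically irreducible and has a real point.
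\end{lemma}

\begin{proof}
The matrix $g$ is non-scalar modulo every $p\mid N$, so we may take $g=\mat0{-r}1t$. Then $w=\mat100{-1}$ conjugates $g$ to $-g$. Complex conjugation acts by $w$ on the torsion of a real elliptic curve with a rectangular period lattice, and this gives the real point.

Modulo $2^k$ the centraliser of $g$ consists of the $2^{2k-1}$ matrices $x+yg$ with $x+y$ odd. Its index is $\frac34\cdot4^k$, so $|\Omega|=\frac34\cdot4^k\cdot m\psi(m)$. It contains $I+2g$, whose determinant $1+4r$ generates the units of $\bbZ/2^k\bbZ$ congruent to $1$ modulo $4$. Modulo $m$ the determinant of the centraliser is surjective, as in Lemma \ref{lem:cartan}. Since $\det w=-1$, we conclude that $\det H^+=(\bbZ/N\bbZ)^\times$.
\end{proof}

\section{The Genera of the Curves $X_\Omega^+$}\label{sec:genera}

Let $\Omega$ be of Cartan or Borel type and let $\gamma$ be the genus of $X_\Omega^+$. Let $s_\pm$ be the number of $g\in\Omega$ with $SgS^{-1}=\pm g$, let $\rho$ be the number commuting with $R$, and let $\tau$ be the number of $T$-orbits on $\Omega$. For any matrix $B=\mat abcd$ we have
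\begin{equation}\label{eq:conj}
SBS^{-1}=\begin{pmatrix}d&-c\\-b&a\end{pmatrix},\qquad
T^iBT^{-i}=\begin{pmatrix}a+ic&b+i(d-a)-i^2c\\c&d-ic\end{pmatrix}.
\end{equation}
Thus $T^i$ commutes with $B$ if and only if $ic=i(a-d)=0$. In that case $i$ annihilates the discriminant $(a-d)^2+4bc$ of $B$.

If $T^iBT^{-i}=-B$ then $2c=4a=0$, and so $4\det B=0$. This cannot happen for $B\in\Omega$, because $N>4$. Nor can $R$, which has order $3$, conjugate $g$ to $-g$. So $X_\Omega^+$ has degree $|\Omega|/2$ over the $j$-line, with $\tau/2$ cusps, $(s_++s_-)/2$ elliptic points of order $2$, and $\rho/2$ of order $3$. The Riemann--Hurwitz formula becomes
\begin{equation}\label{eq:RH}
24(\gamma-1)=|\Omega|-6\tau-3(s_++s_-)-4\rho .
\end{equation}
We put $\kappa(M)=M\prod_{p\mid M}\big(1-\leg{-4}p\frac1p\big)$.

\subsection{Cartan Type}

\begin{prop}\label{prop:cartan}
If $\Omega$ is of Cartan type then
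\[
24(\gamma-1)=(M-6)\psi(M)-3\kappa(M)-3\nu(-4)-4\nu(-3).
\]
\end{prop}

\begin{proof}
We count the matrices $A=\mat abcd$ of Lemma \ref{lem:cartan}. Their discriminant $D$ is a unit, so every $T$-orbit has length $M$ and $\tau=\psi(M)$. The matrices modulo $M$ commuting with $S$ and with $R$ form the rings $\bbZ[\sqrt{-1}]/(M)$ and $\bbZ[\zeta_3]/(M)$. Hence $s_+=\nu(-4)$ and $\rho=\nu(-3)$.

By \eqref{eq:conj} we have $SAS^{-1}=I-A$ if and only if $b=c$. So $s_-$ is the number of solutions of $a(1-a)-b^2=n$ modulo $M$. For odd $p$ this conic is $(2a-1)^2+(2b)^2=D$, which is smooth with $p-\leg{-4}p$ points over $\bbF_p$. Over $\bbF_2$ it is smooth with $2$ points. Hensel's lemma gives $s_-=\kappa(M)$, and we apply \eqref{eq:RH}.
\end{proof}

\begin{coro}\label{cor:list}
A class of Cartan type has $\gamma\leq1$ exactly in the following cases:
\begin{align*}
\gamma=0:&\quad M\leq7,\quad (8;-),\ (9;-),\ (10;-,-),\ (12;-,-);\\
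\gamma=1:&\quad (8;+),\ (9;+),\ (10;-,+),\ (12;-,+),\ (11;-),\ (14;-,-),\ (14;-,+),\ (18;-,-).
\end{align*}
\end{coro}

\begin{proof}
For $M\leq15$ and $M=18$ the formula is evaluated in Table \ref{tab:genera}. We show that $\gamma\geq2$ for all other $M$. If $\omega(M)\geq3$ then $X_\Omega^+$ covers a curve of Cartan type for which $M$ is a product of two distinct odd primes. The table gives $\gamma\geq 2$ for $M=15$, so it is enough to treat $\omega(M)\leq2$.

We have $\psi(M)\geq\varphi(M)$. The ratio $\kappa(M)/\varphi(M)$ is a product over $p\mid M$ whose factors equal $2$ for $p=2,3$ and are at most $4/3$ for $p\geq5$. If $6\mid M$ then $\nu(-4)=\nu(-3)=0$, so $24(\gamma-1)\geq(M-18)\varphi(M)>0$. Otherwise
\[
24(\gamma-1)\geq(M-14)\varphi(M)-7\cdot2^{\omega(M)}.
\]
This is positive for $M=16$ and $17$, and it is at least $5\cdot6-28>0$ for $M\geq19$.
\end{proof}

\subsection{Borel Type}

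\begin{prop}\label{prop:borel}
Let $\Omega$ be of Borel type with determinant $r$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $N=8$ and some element of $\Omega$ commutes with $S$, then $\gamma=0$.
\item If $N=12$ and $r\equiv1\pmod4$, then $\gamma\geq1$.
\item If $N\geq16$, then $\gamma\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
No involution in $\GL_2(\bbF_2)$ commutes with $R$, so $\rho=0$.

The discriminant of $g=\mat abcd\in\Omega$ is a unit modulo $m$, so the length of each $T$-orbit is a multiple of $m$. Reduction modulo $2$ distributes $\Omega$ equally over the three involutions. Above two of them $c$ is odd, and the orbits have length $N$. Above the third, $c$ is even and $a$ is odd. If $4\mid t$ then $a-d=2a-t\equiv2\pmod4$, so these orbits have length $N/2$. If $4\nmid t$ then $k=2$, so they have length at least $m=N/4$. Since $|\Omega|=\frac34N\Psi$, we obtain $\tau=\Psi$ if $4\mid t$, and $\tau\leq\frac32\Psi$ otherwise.

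If $SgS^{-1}=\pm g$ then $g=\mat ab{\mp b}{\pm a}$ and $a^2+b^2=\pm r$. Here $a$ is even and $b$ is odd, because $g\not\equiv I\pmod2$. It follows that $4\mid t$, and that the sign is determined by $r\equiv\pm1\pmod4$. There are at most $2^k$ such pairs $(a,b)$ modulo $2^k$. This is clear for $k=2$. For $k\geq3$ the equation determines $a$ modulo $4$, and each $a$ allows at most four values of $b$. Modulo $m$, the proof of Proposition \ref{prop:cartan} gives at most $2^{\omega(m)}$ choices of $g$ for the upper sign and $\kappa(m)\geq2^{\omega(m)}$ for the lower sign. Therefore
\[
s_++s_-\leq2^k\kappa(m),\qquad\text{and}\qquad s_++s_-\leq2^{k+\omega(m)}\ \text{ if } r\equiv1\bmod4.
\]

If $4\nmid t$ then $s_+=s_-=0$, and \eqref{eq:RH} gives $24(\gamma-1)\geq\frac34(N-12)\Psi$. This proves (ii) and (iii), and (i) does not arise. If $4\mid t$ then
\[
24(\gamma-1)=\tfrac34(N-8)\Psi-3(s_++s_-).
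\]
In case (i) this is negative. In case (ii) it is non-negative, as $\Psi\geq8\geq s_++s_-$. For (iii), the $i$-th odd prime is at least $2i+1$, so
\[
\frac{\kappa(m)}{\psi(m)}\leq\prod_{p\mid m}\frac{p+1}{p-1}\leq\prod_{i=1}^{\omega(m)}\frac{i+1}{i}=\omega(m)+1.
\]
Hence $24(\gamma-1)\geq3\big(N/4-3-\omega(m)\big)\Psi$. This is positive because $N/4\geq\max\{4,3^{\omega(m)}\}$, with $\omega(m)=0$ when $N/4=4$.
\end{proof}

\section{Rational Points on the Curves of Genus $0$ or $1$}\label{sec:points}

\subsection{Curves with Finitely Many Points}
As in \cite{SZ}, we discard curves of genus $1$ by looking only at the isogeny class of the Jacobian.

\begin{lemma}\label{lem:rank0}
A geometrically irreducible modular curve $X(G)$ of genus $1$ and level dividing $8$, $9$, $10$ or $12$ has finitely many rational points.
\end{lemma}

\begin{proof}
For any modular curve of level $L$, each simple factor of the Jacobian is isogenous over $\bbQ$ to a factor of $J_1(L^2)$ \cite[Theorem A.1.7]{RSZB}. An elliptic factor of $J_1(L^2)$ has conductor dividing $L^2$ \cite{Ca}. The elliptic curves over $\bbQ$ of conductor dividing $64$, $81$, $100$ or $144$ form the isogeny classes
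\[
\text{20a, 24a, 27a, 32a, 36a, 48a, 50a, 50b, 64a, 72a, 100a, 144a, 144b},
\]
all of which have rank $0$ \cite[Table 1]{Cr}.
\end{proof}

\subsection{CM Points}
The following construction is classical; see \cite[A.5]{Se} and compare \cite[Section 8.2]{F22}.

\begin{lemma}\label{lem:CM}
Let $\Omega$ be of Cartan type. Let $\cO$ be an imaginary quadratic order of class number $1$ whose discriminant $\Delta$ satisfies $\leg\Delta p=\epsilon_p$ for all $p\mid M$. Then $X_\Omega^+$ has at least $2^{\omega(M)-1}$ rational points above $j(\cO)$.
\end{lemma}

\begin{proof}
Let $E/\bbQ$ have CM by $\cO$. Each of the $2^{\omega(M)}$ elements $\alpha\in\cO/M\cO$ counted in Lemma \ref{lem:nu} gives an automorphism $\lambda=2\alpha-1$ of $E[N]$ with matrix in $\Omega$. Galois sends $\alpha$ to $\alpha$ or to $\bar\alpha=1-\alpha$, so the point $(E,\{\pm\lambda\})$ is rational. Distinct $\alpha$ give distinct $\lambda$, and $\Aut(E)$ commutes with all of them. So we obtain $2^{\omega(M)-1}$ distinct points.
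\end{proof}

Table \ref{tab:CM} lists ten signatures. For each it gives the pair $(N,r)$ from \eqref{eq:r}, some discriminants to which Lemma \ref{lem:CM} applies, and the number of rational points they provide.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
Signature & $(N,r)$ & $\gamma$ & $\Delta$ & Points\\ \hline
$(4;+)$ & $(8,7)$ & $0$ & $-7$ & $1$\\
$(5;+)$ & $(10,1)$ & $0$ & $-11$ & $1$\\
$(6;-,+)$ & $(12,11)$ & $0$ & $-11$ & $2$\\
$(8;-)$ & $(16,3)$ & $0$ & $-163$ & $1$\\
$(10;-,-)$ & $(20,3)$ & $0$ & $-163$ & $2$\\
$(12;-,-)$ & $(24,19)$ & $0$ & $-163$ & $2$\\ \hline
$(11;-)$ & $(22,1)$ & $1$ & $-3,-4,-12,-16,-27,-67,-163$ & $7$\\
$(14;-,+)$ & $(28,3)$ & $1$ & $-3,-19,-27$ & $6$\\
$(14;-,-)$ & $(28,11)$ & $1$ & $-43,-67,-163$ & $6$\\
$(18;-,-)$ & $(36,19)$ & $1$ & $-43,-67,-163$ & $6$
\end{tabular}
\medskip
\caption{Rational CM points on curves of Cartan type.}\label{tab:CM}
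\end{table}

\subsection{Curves with Infinitely Many Points}
The curve of signature $(11;-)$ is the non-split Cartan curve of level $11$, whose equation and rank are due to Ligozat \cite{L}. Equations for the other three curves of genus $1$ in Table \ref{tab:CM} are found in \cite[Section 6]{F22}. We need neither.

\begin{prop}\label{prop:rank}
For each signature in Table \ref{tab:CM} the set $X_\Omega^+(\bbQ)$ is infinite.
\end{prop}

\begin{proof}
Each curve has a rational point, which settles the cases of genus $0$. In genus $1$ the curve is isomorphic to its Jacobian $J$, which has good reduction at all $\ell\nmid M$. Reduction modulo such a prime is injective on the torsion of $J(\bbQ_\ell)$ if $\ell$ is odd, and on the torsion of odd order if $\ell=2$ \cite[VII.3]{Si}. Suppose that $J(\bbQ)$ is finite.

Let $M=11$. The Hasse bound gives $7\leq|J(\bbQ)|\leq|J(\bbF_3)|\leq7$. So $J(\bbQ)$ has order $7$ and embeds in $J(\bbF_2)$. This is impossible, since $|J(\bbF_2)|\leq5$.

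Let $M=14$ or $18$. By \eqref{eq:conj}, the matrices $A$ whose lower left entry is a given unit $c$ form a single $T$-orbit. The map $A\mapsto I-A$ replaces $c$ by $-c$, and conjugation by $\mat u001$ replaces $c$ by $c/u$. We thus obtain three cusps $C_1,C_2,C_3$, indexed by $(\bbZ/M\bbZ)^\times/\{\pm1\}$. They are defined over the cubic field $K=\bbQ(\zeta_M+\zeta_M^{-1})$, and $\Gal(K/\bbQ)$ permutes them cyclically.

Consider the map $g\mapsto(1+M)g$, that is, $A\mapsto A+\frac M2I$. Since $M/2$ is odd it preserves the trace and determinant of $A$, and so it preserves $\Omega$. It commutes with conjugation and with $g\mapsto-g$, and $1+M\not\equiv\pm1\pmod N$. It therefore induces a nontrivial involution of $X_\Omega^+$. The entry $c$ is unchanged, so this involution fixes each $C_i$.

With $C_1$ as origin the involution must be multiplication by $-1$. Hence $C_1-C_2$, $C_2-C_3$ and $C_3-C_1$ are the three points of order $2$ on $J$. They lie in $J(K)$ and none of them is rational. So $|J(\bbQ)|$ is odd, and by Table \ref{tab:CM} it is at least $7$. The group $J(\bbQ)\oplus J[2]\subset J(K)$ then has order at least $28$. The prime $\ell=M-1\in\{13,17\}$ splits completely in $K$, so this group embeds in $J(\bbF_\ell)$. But $|J(\bbF_\ell)|\leq(1+\sqrt{17})^2<27$, a contradiction.
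\end{proof}

\begin{lemma}\label{lem:eight}
For $N=8$ and $r=1,5$ there is a class of Borel type and determinant $r$ with $X_\Omega^+\cong\bbP^1$ over $\bbQ$.
\end{lemma}

\begin{proof}
Take the classes of $S$ and $2I+S$. By Lemma \ref{lem:borel} and Proposition \ref{prop:borel}(i), each is balanced and $X_\Omega^+$ is a conic with a real point. We now argue as in \cite[Proposition 3.1]{SZ}. The conic has good reduction at every odd prime $\ell$, and hence has a $\bbQ_\ell$-point. By Hilbert reciprocity it also has a $\bbQ_2$-point, so it has a rational point by the Hasse--Minkowski theorem.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only finitely many rational $j$-invariants have CM, so we may ignore them.

Suppose that infinitely many $j$-invariants occur for $(N,r)$. We may assume that $N$ is even. We may also assume that $N\geq12$, since $\cS$ contains every pair with even $N\leq10$. There are finitely many balanced classes modulo $N$. So by Lemma \ref{lem:moduli} and the opening of Section \ref{sec:classes}, the set $X_\Omega^+(\bbQ)$ is infinite for some class $\Omega$ of Cartan or Borel type with determinant $r$. Faltings' Theorem gives $\gamma\leq1$.

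If $\Omega$ is of Borel type, then Proposition \ref{prop:borel} and Lemma \ref{lem:rank0} force $N=12$ and $r\equiv3\pmod4$, so $(N,r)\in\cS$. If $\Omega$ is of Cartan type, then Lemma \ref{lem:rank0} excludes the first four signatures of genus $1$ in Corollary \ref{cor:list}. This leaves the signatures of Table \ref{tab:CM}, the signature $(9;-)$, and those with $M=6$ or $7$. The pairs in Table \ref{tab:CM} lie in $\cS$. By \eqref{eq:r} the remaining signatures give $(18,1)$, $(12,7)$, $(12,11)$, $(14,1)$ and $(14,3)$, which also lie in $\cS$.

For the converse, note that an $(N,r)$-congruence restricts to an $(N',r)$-congruence for each $N'\mid N$. Every pair in $\cS$ arises in this way from $(8,1)$, $(8,5)$, or one of the ten pairs in Table \ref{tab:CM}. For these twelve pairs, Lemma \ref{lem:eight} and Proposition \ref{prop:rank} provide a class $\Omega$ with $X_\Omega^+(\bbQ)$ infinite. By Lemma \ref{lem:moduli} it remains to show that infinitely many of these points do not lift to $X_\Omega(\bbQ)$.

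If $X_\Omega^+\cong\bbP^1$ this follows from Hilbert's Irreducibility Theorem, because $X_\Omega$ is irreducible over $\bbQ$. If $\gamma=1$ then $\Omega$ is of Cartan type and $s_-=\kappa(M)>0$. So $S$ fixes some pair $\{\pm g\}$ without fixing $g$, and $X_\Omega\to X_\Omega^+$ is ramified above $j=1728$. Hence $X_\Omega$ has genus at least $2$, and $X_\Omega(\bbQ)$ is finite by Faltings' Theorem.
\end{proof}

\appendix
\section{Table of Genera}

Table \ref{tab:genera} evaluates Proposition \ref{prop:cartan}. Each entry is $\psi,\nu,\boldsymbol{\gamma}$, where $\psi=\psi(M)$ and $\nu=3\nu(-4)+4\nu(-3)$, so that $24(\gamma-1)=(M-6)\psi-3\kappa-\nu$. The genera agree with the machine computations of \cite[Tables A.1 and A.2]{F22} wherever the two overlap.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$M$ & $\kappa$ & $-$ & $+$\\ \hline
$3$ & $4$ & $2,6,\mathbf0$ & $4,0,\mathbf0$\\
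$4$ & $4$ & $2,8,\mathbf0$ & $6,0,\mathbf0$\\
$5$ & $4$ & $4,8,\mathbf0$ & $6,6,\mathbf0$\\
$7$ & $8$ & $6,6,\mathbf0$ & $8,8,\mathbf0$\\
$8$ & $8$ & $4,8,\mathbf0$ & $12,0,\mathbf1$\\
$9$ & $12$ & $6,6,\mathbf0$ & $12,0,\mathbf1$\\
$11$ & $12$ & $10,14,\mathbf1$ & $12,0,\mathbf2$\\
$13$ & $12$ & $12,0,\mathbf3$ & $14,14,\mathbf3$
\end{tabular}
\qquad
\begin{tabular}{c|c|c|c|c|c}
$M$ & $\kappa$ & $-,-$ & $-,+$ & $+,-$ & $+,+$\\ \hline
$6$ & $8$ & $2,0,\mathbf0$ & $4,0,\mathbf0$ & $6,0,\mathbf0$ & $12,0,\mathbf0$\\
$10$ & $8$ & $4,16,\mathbf0$ & $6,0,\mathbf1$ & $12,0,\mathbf2$ & $18,0,\mathbf3$\\
$12$ & $16$ & $4,0,\mathbf0$ & $8,0,\mathbf1$ & $12,0,\mathbf2$ & $24,0,\mathbf5$\\
$14$ & $16$ & $6,0,\mathbf1$ & $8,16,\mathbf1$ & $18,0,\mathbf5$ & $24,0,\mathbf7$\\
$15$ & $16$ & $8,0,\mathbf2$ & $12,12,\mathbf3$ & $16,0,\mathbf5$ & $24,0,\mathbf8$\\
$18$ & $24$ & $6,0,\mathbf1$ & $12,0,\mathbf4$ & $18,0,\mathbf7$ & $36,0,\mathbf{16}$
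\end{tabular}
\medskip
\caption{The curves $X_\Omega^+$ of Cartan type with $3\leq M\leq15$ or $M=18$, by signature.}\label{tab:genera}
\end{table}

\end{document}
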